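\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\bd}{\partial}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

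\title{\textsc{The Sharp Range of Uniform in $N$ Global Well-Posedness for the
Time-Dependent Hartree-Fock-Bogoliubov Equations in $\rr^{1+1}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Sobolev spaces in which the time-dependent Hartree-Fock-Bogoliubov
(TDHFB) equations in $\rr^{1+1}$, with interaction $N^{\beta-1}v(N^\beta x)$, are globally
well-posed uniformly in $N$. Let $v$ be a real even Schwartz function with nonzero integral,
and let the data satisfy the positivity condition of a quantum state. Then uniform global
well-posedness holds in $H^s$ if and only if $0<s\le\frac32+\frac1\beta$. The potential may have
either sign, and the particle number and energy may be infinite. At $s=0$ the only
obstruction is a divergent phase, and once it is removed the equations are globally well-posed
in $L^2$. The well-posedness results for $0\le s<\frac32$ include the $\delta$ interaction. Without the
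positivity condition, regular solutions can blow up even when $v\ge0$.
\end{abstract}

\section{Introduction}

A system of $N$ bosons on the line, in the mean-field scaling, is described by the Hamiltonian
\[
 H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{1\le j<l\le N}v_N(x_j-x_l),
 \qquad v_N(x)=N^\beta v(N^\beta x),\quad\beta>0 .
\]
The parameter $\beta$ sets the range of the interaction. As it grows, $v_N$ approaches a
multiple of $\delta$ and $H_N$ approaches the Lieb-Liniger Hamiltonian \cite{LL}, whose mean-field
limit is the cubic Schr\"odinger equation \cite{Ros}.

The TDHFB equations refine the mean-field description by coupling the condensate $\varphi$ to a
density matrix $\Gamma$ and a pair function $\Lambda$. They were derived by Grillakis and Machedon
\cite{GM13,GM17} and by Bach, Breteaux, Chen, Fr\"ohlich and Sigal \cite{BBCFS}. Let $\kappa(A)$
have kernel $v_N(x-y)A(x,y)$, let $\rho_\Gamma(x)=\Gamma(x,x)$, and put
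\[
 h=-\Delta+v_N*\rho_\Gamma+\kappa(\Gamma),\qquad K=\kappa(\Lambda),\qquad q=v_N*|\varphi|^2 .
\]
With a bar denoting complex conjugation of kernels, the equations read
\begin{subequations}\label{HFB}
\begin{align}
 i\bd_t\varphi&=h\varphi+K\bar\varphi-2q\varphi,\\
 i\bd_t\Gamma&=[h,\Gamma]+K\bar\Lambda-\Lambda\bar K-2\big[q,|\varphi\rangle\langle\varphi|\big],\\
 i\bd_t\Lambda&=h\Lambda+\Lambda\bar h+K\bar\Gamma+\Gamma K+\tfrac1NK
 -2(q\varphi\otimes\varphi+\varphi\otimes q\varphi).
\end{align}
\end{subequations}

For fixed $N$, global well-posedness in the energy space, with $\Gamma$ of trace class and a
sufficiently regular potential, is proved in \cite{BBCFS}. In three dimensions, estimates uniform in $N$ are
developed in \cite{GM17,GM19,CGMZ,CDGMZ,Huang}. The one-dimensional theory is due to Chong
\cite{Chong}. For every $\beta>0$ he proves local well-posedness, uniformly in $N$, for data in
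$H^\sigma$ with $0<\sigma<\min(\frac12,\frac1\beta)$, and he points to $\sigma=0$ as the ideal choice.
His solutions are extended globally for $v\ge0$ and data in $H^{1+\sigma}$, using the conservation of
particle number and energy. We are not aware of a later improvement of these results.

Density matrices of infinite trace have been studied mostly for the Hartree equation
$i\bd_t\gamma=[-\Delta+v*\rho_\gamma,\gamma]$; see \cite{LS,CHP,HH}. On the circle, Hadama and Rout \cite{HR}
show that the cubic equation becomes globally well-posed in the Hilbert-Schmidt class once a constant
is subtracted from the density, and the renormalization used below is of the same kind. The Hartree
flow preserves the spectrum of $\gamma$. The pairing terms in \eqref{HFB} do not, and this is the main
difficulty in the global theory.

In this article we find the exact Sobolev range for \eqref{HFB}, settle the case $\sigma=0$, and prove
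global bounds throughout this range without assuming that the particle number or the energy is finite.

\section{Notations and Main Statement}\label{sec-not}

\noindent\textbf{Notations}. Throughout, $v$ is a real even finite measure and $v_N$ is its image under
$x\mapsto N^{-\beta}x$. We write
\[
 w=v_N,\qquad\nu=1/N,\qquad\sm=|w|+\delta,
\]
and we allow $N=\infty$, meaning $w=v(\rr)\delta$ and $\nu=0$. Several results assume that
\begin{equation}\tag{V}\label{V}
 xv\ \text{ is a function of bounded variation.}
\end{equation}
This holds for Schwartz functions, for integrable symmetric decreasing functions, for $\delta$, and for
their linear combinations. Under \eqref{V}, the variation of $zw$ is bounded independently of $N$ and $\beta$, and
$|z|\,|w|(dz)\lesssim dz$.

We put $D=-i\bd$. Inner products are antilinear in the first argument, $\cL^p$ are the Schatten classes,
$\cL^\infty$ is the space of bounded operators, and operators are identified with their kernels. We use the
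coordinates $X=\frac{x+y}2$ and $r=x-y$, and $k$ is the frequency dual to $X$. The operator $\Pi$ is a smooth real even
cutoff in $k$, supported in $|k|\le1$ and equal to one near $0$. The shifted diagonals of a kernel are
$A^z(X)=A(X+\frac z2,X-\frac z2)$. For any family $a=(a^z)$ of functions we define
\[
 \kappa(a)f(x)=\int a^z(x-\tfrac z2)f(x-z)\,w(dz),\qquad\cV(a)=w*a^0+\kappa(a).
\]
Thus $h=-\Delta+\cV(\Gamma)$.

As in \cite{Chong}, $\cX^s$ is the space of triples $\Psi=(\varphi,\Gamma,\Lambda)\in H^s(\rr)\times H^s(\rr^2)\times H^s(\rr^2)$
with $\Gamma$ Hermitian and $\Lambda$ symmetric. Let $\cX^{0+}=\bigcup_{s>0}\cX^s$, and set
$\gamma=\Gamma-|\varphi\rangle\langle\varphi|$ and $\alpha=\Lambda-\varphi\otimes\varphi$. We call $\Psi$ a \emph{state} if
\begin{equation}\label{state}
 \begin{pmatrix}\gamma&\alpha\\ \bar\alpha&\nu+\bar\gamma\end{pmatrix}\ge0 .
\end{equation}
This is the condition for $\Psi$ to come from a quantum state, pure or mixed \cite{BBCFS}. It does not
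imply $\Tr\Gamma<\infty$. The size of $\Psi$ in $\cX^0$ is measured by
\[
 \cM(\Psi)=\nu+2\|\varphi\|_2^2+\big(2\|\gamma\|_2^2+2\|\alpha\|_2^2\big)^{1/2}.
\]

Let $H_0=-\Delta_x-\Delta_y$, and let $H=H_0+\nu w(x-y)$ be defined by its quadratic form. Let $\mathcal H$ stand for
$-\Delta$, $-\Delta_x+\Delta_y$ or $H$, according to the component. The space $Y^s(I)$ consists of the
$B\in C(I;H^s)$ that solve $(i\bd_t-\mathcal H)B=F$ in Duhamel form for some $F\in L^1(I;H^s)$, with norm
$\|B\|_{L^\infty H^s}+\|F\|_{L^1H^s}$. Estimates for $e^{-it\mathcal H}$ pass to $Y^s$ by Minkowski's inequality. We also use the Strichartz spaces
\[
 \St=C_tL^2\cap L^4_tL^\infty_x\ \text{ for functions},\qquad
 \St=C_tL^2\cap L^4_tL^\infty_xL^2_y\cap L^4_tL^\infty_yL^2_x\ \text{ for kernels}.
\]
Unless stated otherwise, time runs over $I=[0,T]$ with $T\le1$. Complex conjugation reverses time, so we only treat
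$t\ge0$. Implicit constants never depend on $N$.

\medskip
\noindent\textbf{Main Statement and Structure}. Call $s$ \emph{admissible} if $0<s<\frac32$, or if $v$ is a Schwartz function
and $0<s\le\frac32+\frac1\beta$.

\begin{thm}[Uniform in $N$ Local Well-Posedness]\label{local}
Let $s$ be admissible and $R>0$. There is $T>0$ such that every $\Psi_0$ with $\|\Psi_0\|_{\cX^s}\le R$ gives a unique solution
$\Psi\in Y^s([-T,T])$ of \eqref{HFB}, which is Lipschitz in $\Psi_0$. The time and the Lipschitz constant are independent
of $N$, and also of $\beta$ when $s<\frac32$. Under \eqref{V}, the solution exists at least for $|t|\le c\,\cM(\Psi_0)^{-2}$, where $c=c(v)>0$.
\end{thm}

\begin{thm}[Uniform in $N$ Global Well-Posedness]\label{global}
Let $s$ be admissible.
\begin{enumerate}
\item[(a)] Assume \eqref{V}. If $\Psi_0\in\cX^s$ is a state, then the solution is global and remains a state. With $M=\cM(\Psi_0)$ and $C=C(v)$,
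\begin{equation}\label{growth}
 \cM(\Psi(t))\le CM\min\big\{e^{CM\sqrt{|t|}},\,(NM)^2\big\}.
\end{equation}
For every $T$, the solution map is bounded and Lipschitz from bounded sets of states in $\cX^s$ to $Y^s([-T,T])$, uniformly in $N$.
\item[(b)] Without \eqref{V}, global existence and the last assertion of (a) hold on bounded sets of states in $\cX^s$ on which $\Tr\Gamma_0$ is bounded.
\end{enumerate}
\end{thm}

Fix a Schwartz function $e$ with $\|e\|_2=1$. To a solution we attach the renormalized solution
\[
 \widetilde\Psi=(e^{i\theta}\varphi,\Gamma,e^{2i\theta}\Lambda),\qquad\theta(t)=\int_0^t\langle e,\cV(\Gamma)e\rangle\,dt' .
\]
It solves \eqref{HFB} with the number $\langle e,\cV(\Gamma)e\rangle$ subtracted from $h$.

\begin{thm}[Global Well-Posedness in $L^2$ Modulo a Phase]\label{endpoint}
Assume \eqref{V}, and consider the pairs $(N,\Psi_0)\in(\nn\cup\{\infty\})\times\cX^0$ satisfying \eqref{state}. The map
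$(N,\Psi_0)\mapsto\widetilde\Psi$, defined for $\Psi_0\in\cX^{0+}$, has a unique continuous extension to all such pairs, with
values in $C([-T,T];\cX^0)$ for every $T$. The extension satisfies \eqref{growth}.
\end{thm}

\begin{thm}[Sharpness]\label{sharp}
Let $v$ be a Schwartz function with $\int v\ne0$.
\begin{enumerate}
\item[(a)] Fix $N<\infty$ and a Schwartz state $\Psi_0$ with $\varphi_0\ne0$. There are Schwartz states converging to $\Psi_0$ in $\cX^0$
whose condensates $\varphi_n(t)$ converge in $L^2$, for all small $t>0$, to a limit different from $\varphi(t)$.
\item[(b)] Let $\Psi_0=(\varphi_0,|\varphi_0\rangle\langle\varphi_0|,\varphi_0\otimes\varphi_0)$ with $\varphi_0\ne0$ Schwartz.
If $s>\frac32+\frac1\beta$ and $T>0$, then $\sup_N\sup_{0\le t\le T}\|\Lambda(t)\|_{H^s}=\infty$.
\item[(c)] Let $v$ equal a positive constant near $0$. For every $N<\infty$ and every $s>0$, there is $\Psi_0\in\cX^s$,
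not a state, for which $\|\varphi(t)\|_2\to\infty$ in finite time.
\end{enumerate}
\end{thm}

\begin{cor}
Let $v$ be a Schwartz function with $\int v\ne0$. On states, the TDHFB equations are globally well-posed in $\cX^s$, with bounds
uniform in $N$, if and only if $0<s\le\frac32+\frac1\beta$.
\end{cor}

\begin{remark}
Theorems \ref{endpoint} and \ref{sharp}(a) settle the case $\sigma=0$ raised in \cite[Remark 2.5]{Chong}. Continuity at
$N=\infty$ also gives convergence to the system with contact interaction and $\nu=0$.
\end{remark}

\begin{remark}
The global result \cite[Corollary 2.7]{Chong} does not list \eqref{state} as a hypothesis, but its proof is for pure quasi-free states
of bounded particle number and energy. Theorem \ref{sharp}(c) shows that some restriction on the data is needed, even for $v\ge0$.
We do not know whether \eqref{V} is needed in Theorem \ref{global}(a), or whether the growth rate in \eqref{growth} is attained.
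\end{remark}

The article is organized as follows. The $L^2$ norm of $\Gamma$ does not bound the low-frequency part of the mean field,
but it bounds its commutators; this is shown in \S\ref{sec-3}. In \S\ref{sec-4} we show that only the free evolution of
$\Gamma_0$ contributes to this unbounded part. In \S\ref{sec-5} and \S\ref{sec-6} we put that part into the linear flow and prove
the estimates for $\Lambda$. Theorems \ref{local}--\ref{endpoint} are proved in \S\ref{sec-7}. The central step there is a bound for the pairing
interaction in every Schatten class, which yields almost conserved functions of the spectrum of the state.
Theorem \ref{sharp} is proved in \S\ref{sec-8}.

\section{Estimates for the Homogeneous $\Gamma$ Equation}\label{sec-3}

Since $\Delta_x-\Delta_y=2\bd_X\bd_r$, the Fourier transform in $X$ turns $i\bd_tA=(-\Delta_x+\Delta_y)A+F$ into a transport
equation. Its solution is
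\begin{equation}\label{transport}
 \hat A(t,k,r)=\hat A(0,k,r-2kt)-i\int_0^t\hat F\big(t',k,r-2k(t-t')\big)\,dt' .
\end{equation}
In this section $Y^s$ refers to this equation. The first estimate below is \cite[Proposition 3.2]{Chong}; see also \cite{GM17,CHP}.

\begin{prop}[Collapsing Estimate]\label{collapse}
For $s>0$ and all $z$,
\[
 \||D_X|^{1/2}A^z\|_{L^2_{t,X}}\lesssim\|A\|_{Y^0},\qquad\|\Pi A^z\|_{L^2_tL^\infty_X}\lesssim_s\|A\|_{Y^s}.
\]
\end{prop}

\begin{proof}
We may assume $F=0$ and $s<\frac12$. By \eqref{transport},
\[
 \int_I|\hat A(t,k,z)|^2dt\le\frac1{2|k|}\int_{|r-z|\le2|k|}|\hat A(0,k,r)|^2dr,
\]
which gives the first bound. By the H\"older and Sobolev inequalities, the right side is
$\lesssim|k|^{2s-1}\|\hat A(0,k,\cdot)\|_{H^s}^2$. Integrating its square root over $|k|\le1$ and applying Cauchy-Schwarz gives the second.
\end{proof}

By density, $A^z$ is continuous in $z$ in these norms. All shifted diagonals below are understood as continuous representatives.

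For Hermitian $A\in Y^s$ with $s>0$, we define the \emph{low-frequency mean field}
\[
 P[A]=\cV(a),\qquad a^z=\mathbf 1_{|z|\le1}\Pi A^z .
\]
It is self-adjoint and belongs to $L^2_t\cL^\infty$. No constant below depends on its norm in that space.
Let $W(\zeta,b)=e^{i(\zeta x+bD)}$ and $\Sigma=\{f\in H^1:xf\in L^2\}$.

\begin{lem}\label{P}
Assume \eqref{V}. Let $P=P[A]$ and $\epsilon=\|A\|_{Y^0}$.
\begin{enumerate}
\item[(a)] The commutator $\ad_x^j\ad_D^lP$ is $O_{j,l}(\epsilon)$ in $L^\infty_t\cL^\infty$ if $j\ge1$, and in $L^2_t\cL^\infty$ if $j=0$ and $l\ge1$.
\item[(b)] $\|[P,W(\zeta,b)]\|_{L^2_t\cL^\infty}\lesssim\epsilon(|\zeta|^{1/2}+|b|)$.
\item[(c)] $\|P-\langle e,Pe\rangle\|_{L^2_t(\Sigma\to L^2)}\lesssim_e\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Proposition \ref{collapse} and Bernstein's inequality give, for $l\ge0$,
\begin{equation}\label{a-bounds}
 \sup_z\|\bd_X^{l+1}a^z\|_{L^2_t(L^2\cap L^\infty)}\lesssim\epsilon,\qquad
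 \sup_t\int\|\bd_X^la^z(t)\|_\infty^2\,dz\lesssim\epsilon^2 .
\end{equation}
The operation $\ad_D$ differentiates the coefficients. The operation $\ad_x$ kills $w*a^0$ and replaces $w(dz)$ in $\kappa(a)$ by $zw(dz)$,
which has bounded density. This proves (a), and (b) for $\zeta=0$. To finish (b), note that
\[
 \|[P,e^{i\zeta x}]\|_{\cL^\infty}\lesssim\int\min(|\zeta|,|z|^{-1})\|a^z\|_\infty\,dz\lesssim\epsilon|\zeta|^{1/2}.
\]
For (c), let $V=P1$ and write
\[
 Pf=Vf+\int a^z(x-\tfrac z2)\big(f(x-z)-f(x)\big)\,w(dz).
\]
The integral is $O(\epsilon\|f'\|_2)$ in $L^2$, and $\|\bd_xV\|_{L^2L^\infty}\lesssim\epsilon$. So the bound in (c) holds for $P-V(t,0)$.
It then holds for the number $\langle e,Pe\rangle-V(t,0)$ as well.
\end{proof}

\section{Estimates for the Inhomogeneous $\Gamma$ Equation}\label{sec-4}

The diagonal of a free solution need not be square integrable. The Duhamel term behaves better, because of the structure of the forcing. Define
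\[
 \|F\|_\cN=\inf\big\{\|F_1\|_{L^2_{t,r}L^1_X}+\|F_2\|_{L^2_{t,r,X}}:\ F=F_1+\bd_XF_2\text{ for }|r|<4\big\}.
\]
The next statement is a velocity averaging lemma in the spirit of \cite{GLPS}.

\begin{prop}\label{average}
Let $i\bd_t\Theta=(-\Delta_x+\Delta_y)\Theta+F$ with $\Theta(0)=0$ and $F\in L^1L^2\cap\cN$. Then $z\mapsto\Theta^z$ is continuous from $[-1,1]$ to $L^2_{t,X}$, and
\[
 \sup_{|z|\le1}\|\Theta^z\|_{L^2_{t,X}}\lesssim\|\Theta\|_{L^\infty L^2}+\|F\|_\cN .
\]
\end{prop}

\begin{proof}
For $|k|\le1$ we use \eqref{transport}. Since $|\hat F_1(t',k,r)|\le\|F_1(t',\cdot,r)\|_{L^1_X}$, the change of variables
$k\mapsto z-2k(t-t')$ bounds the contribution of $F_1$ in $L^2(dk)$ by
\[
 \int_0^t(t-t')^{-1/2}\|F_1(t')\|_{L^2_rL^1_X}\,dt' .
\]
Young's inequality controls this in $L^2_t$. By Proposition \ref{collapse}, $\bd_XF_2$ contributes $O(\|F_2\|_{L^1L^2})$.

For $|k|\ge1$, extend $\Theta$ and $F$ by zero to $t<0$. Follow the characteristic
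$p(\vartheta)=(t-\frac{\vartheta}{2|k|},\,k,\,z-\vartheta\operatorname{sgn}k)$ backward and average over $\vartheta\in[0,1]$. This gives
\[
 |\hat\Theta(t,k,z)|\le\int_0^1\Big(|\hat\Theta(p(\vartheta))|+\frac{|\hat F(p(\vartheta))|}{2|k|}\Big)d\vartheta .
\]
Take the $L^2(dt\,dk)$ norm, and for $F_1$ use that $|k|^{-1}\in L^2(|k|\ge1)$. This proves the bound. Only the values $|r|\le3$ were used,
so continuity follows by applying the bound to the difference of $\Theta$ and a small translate of it in $r$.
\end{proof}

\begin{lem}\label{products}
Let $F(t,x,y)=c(t,x)B(t,x-z,y)$, or the same with the roles of $x$ and $y$ exchanged. Then
\begin{equation}\label{product}
 \|F\|_{L^1L^2}\lesssim|I|^{1/4}\|c\|_{L^2_{t,x}}\|B\|_\St,\qquad\|F\|_\cN\lesssim\|c\|_{L^2_{t,x}}\|B\|_{L^\infty L^2}.
\end{equation}
Under \eqref{V} we also have
\begin{equation}\label{commutator}
 \|[P[A],B]\|_\cN\lesssim\|A\|_{Y^0}\|B\|_{L^\infty L^2}.
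\end{equation}
\end{lem}

\begin{proof}
The bounds \eqref{product} follow from H\"older's inequality, with $F_2=0$. For \eqref{commutator}, let $\epsilon=\|A\|_{Y^0}$ and $V=w*a^0$.
The direct term is $(V(X+\frac r2)-V(X-\frac r2))B^r(X)$. By \eqref{a-bounds}, the first factor is $O(\epsilon)$ in $L^2_tL^\infty_{|r|<4}L^2_X$, so this term goes into $F_1$.
The exchange term is
\[
 \int\Big\{a^z\big(X+\tfrac{r-z}2\big)B^{r-z}\big(X-\tfrac z2\big)-a^z\big(X-\tfrac{r-z}2\big)B^{r-z}\big(X+\tfrac z2\big)\Big\}w(dz).
\]
Deleting $\pm\frac r2$ from the arguments of $a^z$ produces an error which goes into $F_1$ for the same reason. What remains is $\bd_XF_2$, with
\[
 F_2=-\int\int_{-z/2}^{z/2}(a^zB^{r-z})(X+\vartheta)\,d\vartheta\,w(dz).
\]
Finally, $\|F_2(t)\|_2\le\|B(t)\|_2\int|z|\,\|a^z\|_\infty|w|(dz)\lesssim\epsilon\|B(t)\|_2$.
\end{proof}

\section{Homogeneous $\Lambda$ Equation}\label{sec-5}

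In this section and the next, either $P=0$, or \eqref{V} holds and $P=P[A]$ with $\|A\|_{Y^0}\le1$. Let $U(t,t')$ be the unitary propagator of $-\Delta+P$.
We write it as the free flow times a pseudodifferential operator, as is done for bounded perturbations in \cite{CGNR}.

We use the theorems of Beals and of Calder\'on-Vaillancourt \cite[Chapters 4 and 8]{Zw}. They say that an operator $T$ has all the $\ad_x^j\ad_D^lT$ bounded if and only if
\[
 \widehat{Tf}(\xi)=\int e^{-iy\xi}\sigma(y,\xi)f(y)\,dy
\]
for a symbol $\sigma$ that is bounded with all its derivatives. Here $\ad_x$ and $\ad_D$ correspond to $i\bd_\xi$ and $-i\bd_y$. Finitely many of the
commutator norms control $\|\sigma\|_\infty$, and finitely many derivatives of $\sigma$ control $\|T\|_{\cL^\infty}$.

\begin{prop}[Strichartz and Collapsing Estimates]\label{hom}
The propagator $U$ is uniformly bounded on $\Sigma$. The evolutions $U$, $U\otimes\bar U$ and $U\otimes U$ map $L^2$ boundedly into $\St$.
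If $\Lambda(t)=(U\otimes U)(t,t')\Lambda_0$, then
\[
 \|\Lambda^z\|_{L^3_tL^2_X}\lesssim\|\Lambda_0\|_2,\qquad\|\Lambda^z-\Lambda^{z'}\|_{L^3_tL^2_X}\lesssim|z-z'|^{1/12}\|\Lambda_0\|_2 .
\]
\end{prop}

\begin{proof}
Let $\tau=t-t'>0$ and $T=e^{-i\tau\Delta}U(t,t')$. Then $i\bd_tT=\tilde PT$, where $\tilde P=e^{-i\tau\Delta}Pe^{i\tau\Delta}$.
The free flow fixes $D$ and changes $x$ by a multiple of $\tau D$. So Lemma \ref{P}(a) gives, for $j+l\ge1$,
\[
 \int_{t'}^t\|\ad_x^j\ad_D^l\tilde P\|_{\cL^\infty}\lesssim\begin{cases}1,&j=0,\\ \tau,&j\ge1.\end{cases}
\]
Apply $\ad_x^j\ad_D^l$ to the equation for $T$. The term in which no commutator falls on $\tilde P$ generates a unitary flow.
Duhamel's formula and induction therefore give the same bounds for $\|\ad_x^j\ad_D^lT\|_{\cL^\infty}$. In particular $U$ is bounded on $\Sigma$.
Moreover, the symbol $\sigma$ of $T$ and all its derivatives are $O(1)$, and the derivatives that involve $\bd_\xi$ are $O(\tau)$.

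If $|b|\lesssim1$ and $|b'|+|b''|\lesssim\tau\le1$, then
\begin{equation}\label{osc}
 \Big|\int e^{i(r\xi-\tau\xi^2)}b(\xi)\,d\xi\Big|\lesssim\tau^{-1/2}.
\end{equation}
To see this, estimate trivially within distance $\tau^{-1/2}$ of the stationary point and integrate by parts twice elsewhere.
Hence the kernel of $U(t,t')$ is $O(\tau^{-1/2})$. The Strichartz estimates follow by the $TT^*$ argument \cite{KT}. For kernels we use that the second factor is unitary.

The $TT^*$ kernel for the diagonals is
$\mathcal K_{z,z'}m=\big[(U\otimes U)(t,t')(\delta(r-z')m(X))\big]^z$. Writing the two frequencies as $\frac k2\pm\xi$, we find
\begin{align*}
 \widehat{\mathcal K_{z,z'}m}(k)&=\frac{e^{-i\tau k^2/2}}{2\pi}\int e^{-ikY}\mathfrak a(Y,k)\,m(Y)\,dY,\\
 \mathfrak a(Y,k)&=\int e^{i(z-z')\xi-2i\tau\xi^2}\sigma\big(Y+\tfrac{z'}2,\tfrac k2+\xi\big)\,\sigma\big(Y-\tfrac{z'}2,\tfrac k2-\xi\big)\,d\xi .
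\end{align*}
By \eqref{osc}, $\mathfrak a$ and its derivatives in $(Y,k)$ are $O(\tau^{-1/2})$. Thus $\|\mathcal K_{z,z'}\|_{\cL^\infty}\lesssim\tau^{-1/2}$.

Differentiation in $z$ brings down a factor $\xi$, which acts on the exponential as $(4\tau)^{-1}(z-z'+i\bd_\xi)$. After an integration by parts,
$\|\bd_z\mathcal K_{z,z'}\|_{\cL^\infty}\lesssim\tau^{-3/2}$ for $|z-z'|\le1$. Combining the two bounds gives
\[
 \|\mathcal K_{z,z'}-\mathcal K_{z',z'}\|_{\cL^\infty}\lesssim|z-z'|^{1/6}\tau^{-2/3}.
\]
The case $\tau<0$ is the same. Convolution with $|\tau|^{-2/3}$ maps $L^{3/2}$ to $L^3$, so both estimates follow by $TT^*$.
\end{proof}

\section{Inhomogeneous $\Lambda$ Equation}\label{sec-6}

The Christ-Kiselev lemma \cite{CK} states that an integral operator that is bounded from $L^p_t$ to $L^{p_1}_t$, with $p<p_1$ and values in Banach spaces,
stays bounded when restricted to $t'<t$. Together with Proposition \ref{hom} and its dual, it gives the following.

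\begin{prop}\label{inhom}
If $i\bd_t\Lambda=(H_0+P_x+P_y)\Lambda+F+\kappa(m)$, then
\[
 \|\Lambda\|_\St+\sup_z\|\Lambda^z\|_{L^3L^2}\lesssim\|\Lambda(0)\|_2+\|F\|_{L^1L^2}+\int\|m^z\|_{L^{3/2}L^2}\,|w|(dz).
\]
Mollifying the kernel $\kappa(m)$ in $r$ at scale $\varepsilon$ changes $\Lambda$, in the norms on the left, by $O(\varepsilon^{1/12})$ times the last integral.
\end{prop}

The next lemma is the only place where the upper bound on $s$ is used.

\begin{lem}\label{H}
Let $s$ be admissible and $\Lambda=e^{-itH}f$. Then
\[
 \|\Lambda\|_\St+\sup_z\|\Lambda^z\|_{L^3L^2}\lesssim\|f\|_2,\qquad\|\Lambda\|_{L^\infty H^s}\lesssim\|f\|_{H^s}.
\]
If $s\le\frac12$, then also $\|\langle D_x\rangle^s\Lambda\|_\St+\|\langle D_y\rangle^s\Lambda\|_\St\lesssim\|f\|_{H^s}$.
\end{lem}

\begin{proof}
For the first estimate we may take $f$ in the form domain $H^1$. Apply Proposition \ref{inhom} with $P=0$ and $m=\nu\Lambda$ on short intervals, where the last
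term is absorbed by H\"older's inequality in time.

For the second, we claim that
\begin{equation}\label{relative}
 \|\nu w(r)f\|_{H^{s'-2}}\lesssim\|f\|_{H^{s'-1/4}},\qquad 1\le s'\le\max(s,1).
\end{equation}
If $s'<\frac32$, this follows from the embedding $H^{1/2+}\subset C_rL^2_X$ and its dual. Otherwise $v$ is Schwartz, and we may assume $N<\infty$. With $L=N^\beta$ we have
\[
 \|wf\|_{H^p}\lesssim L^{p+1/2}\|f\|_{H^{\max(p,0)+1}},\qquad p>-\tfrac12 .
\]
For $p\le0$, this follows from the embedding $L^{p_1}_rL^2_X\subset H^p$ with $\frac1{p_1}=\frac12-p$. For integers $p\ge0$ it follows from the Leibniz rule,
and interpolation gives the remaining $p$. Take $p=s'-2$, or a slightly larger number if $s'=\frac32$. Then $\nu L^{p+1/2}\le1$ because
$s'\le\frac32+\frac1\beta$, and \eqref{relative} follows.

By \eqref{relative}, $H+c:H^{s'}\to H^{s'-2}$ is an isomorphism for large $c$, with $c$ and the bounds independent of $N$. The case $s'=1$ and interpolation give
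$\|(H+c)^{p/2}f\|_2\sim\|f\|_{H^p}$ for $|p|\le1$. Steps of length two extend this to $p=s$, which proves the second estimate.

Now let $s\le\frac12$. The smoothing estimate $\sup_z\||D|^{1/2}e^{it\bd^2}f(z)\|_{L^2_t}\lesssim\|f\|_2$ of \cite{KPV}, applied in $r$, gives
\[
 \big\|(\langle D_X\rangle^{-s}\langle D_y\rangle^se^{-itH_0}f)^z\big\|_{L^2_{t,X}}\lesssim\|f\|_2 .
\]
Here we used $\langle D_y\rangle\lesssim\langle D_X\rangle\langle D_r\rangle$, and Bernstein's inequality for $|D_r|\le1$.
By duality and the Christ-Kiselev lemma, the Duhamel term of $\langle D_y\rangle^s\Lambda$ is bounded in $\St$ by $\sup_z\|\Lambda^z\|_{L^2H^s}$.
This is $O(\|f\|_{H^s})$ because $D_X$ commutes with $H$. The argument for $D_x$ is the same.
\end{proof}

We end this section with a normal form identity for the pairing interaction. Let
\[
 \mathbb W(\zeta,b)=W(\zeta,b)\otimes W(\zeta,b)^*=e^{i(\zeta r+2bD_r)},
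\]
and let $\mathbb F$ exchange $x$ and $y$. These operators are useful because they map tensor products to tensor products.

\begin{lem}\label{normal}
As forms on Schwartz functions, $\delta(r-z)=\mathsf E_z+i[H_0,\mathsf M_z]$. Each of $\mathsf E_z$ and $\mathsf M_z$ has the form
$\int\mathbb W\,d\mu_1+\int\mathbb W\mathbb F\,d\mu_2$, with complex measures $\mu_j$ of total variation $O(1)$. For $\mathsf M_z$ we have in addition
\[
 \int(|\zeta|^{1/2}+|b|)\,d|\mu_j|\lesssim\langle z\rangle .
\]
\end{lem}

\begin{proof}
Let $\xi'$ and $\xi$ be the incoming and outgoing frequencies in $r$, and put $\zeta=\xi-\xi'$ and $c=\xi+\xi'$.
The operator $\frac1{2\pi}\iint\mu\,\mathbb W\,d\zeta\,db$ has frequency kernel $\frac1{2\pi}\int\mu(\zeta,b)e^{ibc}db$, and $\delta(r)$ has kernel $\frac1{2\pi}$.
Composition with $\mathbb F$ on the right exchanges $\zeta$ and $c$. Since $H_0=\frac12D_X^2+2D_r^2$, the operation $i[H_0,\cdot\,]$ multiplies a kernel by $2i\zeta c$.

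Let $\mathsf E$ and $\mathsf M$ correspond to
\[
 \mu_{\mathsf E}=\mathbf 1_{|\zeta|\le1}\Big(\delta(b)-\frac{|\zeta|}2e^{-|\zeta b|}\Big),\qquad
 \mu_{\mathsf M}=-\mathbf 1_{|\zeta|>1}\frac{\operatorname{sgn}b}{4\zeta}e^{-|\zeta b|}.
\]
Then $T=\mathsf E+i[H_0,\mathsf M]$ has kernel $\frac1{2\pi}\frac{c^2}{\zeta^2+c^2}$, so $\delta(r)=T+T\mathbb F$. We have
$\int|\mu_{\mathsf M}|\,db\lesssim|\zeta|^{-2}$ and $\int|b\mu_{\mathsf M}|\,db\lesssim|\zeta|^{-3}$, which settles $z=0$.
For general $z$, conjugate by $e^{-izD_r}$. This multiplies $\mathbb W(\zeta,b)$ by $e^{-iz\zeta}$ and turns $\mathbb W(\zeta,b)\mathbb F$ into $\mathbb W(\zeta,b-z)\mathbb F$.
\end{proof}

\section{The TDHFB Equations}\label{sec-7}

\subsection{Local Well-Posedness for $s>0$}\label{sec-71}

Write \eqref{HFB} as $(i\bd_t-\mathcal H)\Psi=\mathbf F(\Psi)$. Up to translations, conjugations and the exchange of $x$ and $y$, each term of $\mathbf F$ is an integral
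against $w(dz)$ of products $c(t,x)B(t,x,y)$. Here $c$ is one of $\Gamma^z$, $\Gamma^0$, $\Lambda^z$, $|\varphi|^2$, and $B$ is one of
$\varphi$, $\Gamma$, $\Lambda$, $\varphi\otimes\varphi$, $\varphi\otimes\bar\varphi$. The last two kernels solve free equations with data and forcing of size
$O(\|\varphi\|_{Y^0}\|\varphi\|_{Y^s})$ in $H^s$ and $L^1H^s$. They therefore obey the same linear estimates as $\Lambda$ and $\Gamma$.

Let $H^s_\parallel$ and $Y^s_\parallel$ be defined with the weight $\langle D_X\rangle^s$. On functions of one variable they are $H^s$ and $Y^s$.
Let $n_0,n_1,n_2$ be the norms of $\Psi$ in $Y^0,Y^s_\parallel,Y^s$, and put
\[
 \sL(I)=\int\|\Pi\Gamma^z\|_{L^2(I;L^\infty)}\,\sm(dz).
\]
We claim that
\begin{equation}\label{tame}
\begin{aligned}
 \|\mathbf F\|_{L^1L^2}&\lesssim|I|^{1/4}(\sL+n_0+n_0^2)\,n_0,\\
 \|\mathbf F\|_{L^1H^s_\parallel}&\lesssim|I|^{1/4}(\sL+n_0+n_0^2)\,n_1,\\
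 \|\mathbf F\|_{L^1H^s}&\lesssim|I|^{1/4}(\sL+n_1+n_1^2)\,n_2 .
\end{aligned}
\end{equation}
The coefficients $\Pi\Gamma^z$ and $\Pi|\varphi|^2$ are band-limited. They multiply each of the three spaces with norm $O(\|c\|_\infty)$, and $\|\Pi|\varphi|^2\|_\infty\lesssim n_0^2$.

The remaining coefficients are $(1-\Pi)\Gamma^z$, $(1-\Pi)|\varphi|^2$ and $\Lambda^z$. By Proposition \ref{collapse} and Lemma \ref{H}, they satisfy
$\|c\|_{L^2L^2}\lesssim n_0+n_0^2$ and $\|c\|_{L^2H^s}\lesssim(1+n_0)n_1$. Now \eqref{product} gives the first line of \eqref{tame}.
For the second, decompose dyadically in $k$ and write $cB=\sum_L(c_LB_{\le L}+c_{<L}B_L)$. The $L$-th term has $|k|\lesssim L$, and $s>0$. So at each time
\[
 \|cB\|_{H^s_\parallel}\lesssim\|c\|_{H^s}\|B\|_{L^\infty_xL^2_y}+\|c\|_2\Big(\sum_LL^{2s}\|B_L\|^2_{L^\infty_xL^2_y}\Big)^{1/2}.
\]
The dyadic projections commute with $\mathcal H$, so Cauchy-Schwarz in time and the Strichartz estimates give the second line.

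For the third line it remains to estimate $c\,\langle D_y\rangle^sB$ in $L^1L^2$. If $s\le\frac12$, use \eqref{product} and the last part of Lemma \ref{H}.
If $s>\frac12$, use $\|c\|_\infty\lesssim\|c\|_{H^s}$. This proves \eqref{tame}.

Proposition \ref{collapse} gives $\sL\lesssim n_2$, and the same multilinear estimates apply to differences. The contraction principle in $Y^s$ proves Theorem \ref{local},
apart from its last sentence. Using the three lines of \eqref{tame} in turn on short intervals, we also obtain a continuation criterion.

\begin{lem}\label{continue}
Suppose that a solution on $[0,T)$, with $T<\infty$, satisfies $\sup_t\|\Psi(t)\|_{\cX^0}+\sL([0,T))+\|\Psi_0\|_{\cX^s}\le R$.
Then it extends to $[0,T]$, and $\|\Psi\|_{Y^s([0,T])}\le C(R,T)$ uniformly in $N$.
\end{lem}

\subsection{Estimates at the $L^2$ Level}\label{sec-72}

Assume \eqref{V}. The equations are invariant under the scaling
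\begin{equation}\label{scaling}
 \varphi\mapsto\ell\varphi(\ell^2t,\ell x),\quad(\Gamma,\Lambda)\mapsto\ell^2(\Gamma,\Lambda)(\ell^2t,\ell x,\ell y),\quad w\mapsto\ell w(\ell\,\cdot),\quad\nu\mapsto\ell\nu .
\end{equation}
It multiplies $\cM$, $\|\varphi\|_2^2$ and all Schatten norms by $\ell$. It preserves states, the mass of $|w|$ and the variation of $zw$. For $s\le1$ and $\nu\le1$, our estimates depend on $w$ and $\nu$ only through these last two
quantities. We may therefore use the scaling freely.

Let $Z$ be the space of kernels $A\in\St$ for which $z\mapsto A^z$ is continuous from $[-1,1]$ to $L^2_{t,X}$, with norm $\|A\|_\St+\sup_{|z|\le1}\|A^z\|_{L^2_{t,X}}$.
Since $|w|\lesssim|z|^{-1}$, Cauchy-Schwarz on $|z|>1$ gives
\begin{equation}\label{far}
 \int\|A^z\|_{L^2_{t,X}}\sm(dz)\lesssim\|A\|_Z .
\end{equation}
Following a device of Bourgain \cite{B96}, we solve for the difference from the free evolution. Put
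\[
 \Gamma_\fr=e^{it\Delta}\Gamma_0e^{-it\Delta},\qquad\Theta=\Gamma-\Gamma_\fr,\qquad P=P[\Gamma_\fr],\qquad
 b^z=\Theta^z+(1-\mathbf 1_{|z|\le1}\Pi)\Gamma_\fr^z .
\]
Then $h=-\Delta+P+\cV(b)$.

\begin{prop}\label{small}
There is $\epsilon_0>0$ with the following property. If $\Psi_0\in\cX^{0+}$ and $\cM(\Psi_0)\le\epsilon_0$, then the solution exists on $[0,1]$, and
\[
 \|\varphi\|_\St+\|\Theta\|_Z+\|\Lambda\|_Z+\int\|b^z\|_{L^2_{t,X}}\sm(dz)\lesssim\epsilon_0^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\Xi=(\varphi,\Theta,\Lambda)\in\St\times Z\times Z$. By Proposition \ref{collapse} and the proof of \eqref{far}, the integral of $b$ in the statement is $O(\|\Theta\|_Z+\epsilon_0)$.
Define $\Phi(\Xi)=(\varphi',\Gamma'-\Gamma_\fr,\Lambda')$ as follows. The triple $(\varphi',\Gamma',\Lambda')$ has data $\Psi_0$ and evolves under $U$, $U\otimes\bar U$ and $U\otimes U$.
All the other terms of \eqref{HFB}, including $\nu K$, are evaluated at $\Xi$ and treated as forcing.

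By \eqref{product}, Proposition \ref{hom} and Proposition \ref{inhom}, we control $\varphi'$ and $\Gamma'$ in $\St$ and $\Lambda'$ in $Z$.
The difference $\Gamma'-\Gamma_\fr$ solves the free equation with zero data, and its forcing is $[P,\Gamma']$ plus products of the type \eqref{product}.
Proposition \ref{average} and Lemma \ref{products} therefore control it in $Z$. Altogether, for $\|\Xi\|,\|\Xi_1\|\le1$,
\[
 \|\Phi(\Xi)\|\lesssim\epsilon_0^{1/2}+\|\Xi\|^2,\qquad\|\Phi(\Xi)-\Phi(\Xi_1)\|\lesssim(\epsilon_0+\|\Xi\|+\|\Xi_1\|)\|\Xi-\Xi_1\| .
\]
So $\Phi$ is a $\frac12$-contraction on a ball of radius $C\epsilon_0^{1/2}$.

Let $\Psi_0\in\cX^s$ with $0<s\le1$, and consider the $Y^s$ solution on $[0,T]$ with $T\le1$. It belongs to $\St\times Z\times Z$, by Lemma \ref{H}, Proposition \ref{average}, and Lemma \ref{products} with $A=\Gamma$.
It is a fixed point of $\Phi$. Its norm is continuous in $T$ and is $O(\epsilon_0^{1/2})$ as $T\to0$, so it stays in the ball. Hence
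\begin{equation}\label{L-bound}
 \sL([0,T])\lesssim\|\Gamma_0\|_{H^s}+1,
\end{equation}
and Lemma \ref{continue} extends the solution to $[0,1]$.
\end{proof}

Scaling with $\ell=\epsilon_0/\cM(\Psi_0)$ gives the last sentence of Theorem \ref{local} for $s\le1$. Larger $s$ follow from Lemma \ref{continue}, because $\sL\lesssim\|\Psi\|_{Y^1}$.

\subsection{Conservation Laws}\label{sec-73}

This subsection does not require \eqref{V}. It uses the symplectic structure of the equations, for which see \cite{BBCFS}. Subtracting the condensate from \eqref{HFB} gives
\begin{equation}\label{linear}
 i\bd_t\gamma=[h,\gamma]+K\bar\alpha-\alpha\bar K,\qquad i\bd_t\alpha=h\alpha+\alpha\bar h+K\bar\gamma+\gamma K+\nu K .
\end{equation}
Regard $L^2(\rr)$ as a real Hilbert space with $(f,f')=\re\langle f,f'\rangle$, with transpose ${}^T$ and trace $\tr$. Define the symmetric operators
\[
 gf=\gamma f+\alpha\bar f,\qquad G=g+\tfrac\nu2 .
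\]
Then $\cM=\nu+2\|\varphi\|_2^2+\|g\|_{\cL^2}$. Testing \eqref{state} on the vectors $(f+if',\bar f+i\bar f')$ shows that it is equivalent to
\begin{equation}\label{uncertainty}
 (f,Gf)+(f',Gf')\ge\nu\,|\im\langle f,f'\rangle|\qquad\text{for all }f,f' .
\end{equation}

Fix a solution, and let $S(t)$ be the real-linear propagator of $i\bd_tu=hu+K\bar u$. It exists by the estimates of \S\ref{sec-71}.
It preserves $\im\langle\cdot,\cdot\rangle$, because $K$ is symmetric. The adjoint equation is $i\bd_tf=hf-K\bar f$. Along its solutions, \eqref{linear} gives
\[
 \bd_t(f,gf)=\nu\im\langle f,K\bar f\rangle=-\tfrac\nu2\bd_t\|f\|_2^2 .
\]
The pairings are integrable in time by Proposition \ref{inhom}. It follows that
\begin{equation}\label{conjugation}
 G(t)=S(t)G(0)S(t)^T .
\end{equation}
By \eqref{uncertainty}, a state remains a state.

For a symmetric Hilbert-Schmidt operator $J$, write $SJS^Tf=\gamma[J]f+\alpha[J]\bar f$. If $J=2(f,\cdot)f$ and $u=Sf$, then
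$\gamma[J]=|u\rangle\langle u|$ and $\alpha[J]=u\otimes u$. By linearity and density, $(\gamma[J],\alpha[J])$ always solves \eqref{linear} without the term $\nu K$.
Thus $\alpha_*=\alpha-\alpha[g(0)]$ is the second component of the solution of \eqref{linear} with zero data. On $[0,t]$, the linear estimates give
\begin{equation}\label{alpha}
 \sup_z\|\alpha[J]^z\|_{L^3L^2}\lesssim\|J\|_{\cL^2},\qquad\sup_z\|\alpha_*^z\|_{L^3L^2}\lesssim\nu\eta,\qquad
 \eta:=\int\|\Lambda^z\|_{L^{3/2}([0,t];L^2)}|w|(dz).
\end{equation}
In general these constants depend on the solution, and they are uniform over the subintervals of a compact interval of existence.
In the setting of Proposition \ref{small} they depend only on $v$, since $\cV(b)$ and $K$ are then small perturbations of $-\Delta+P$.

Define the operator $\sB$ and the antisymmetric form $\omega$ by
\[
 \sB=S(t)^TS(t)-1,\qquad\omega(A,A')=4\im\int_0^t\!\!\int\langle A^z,A'^z\rangle\,w(dz)\,dt' .
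\]
Both $u=Sf$ and $u=\varphi$ satisfy $\bd_t\|u\|_2^2=2\im\langle u,K\bar u\rangle$. Hence
\begin{equation}\label{B}
 \tr(J\sB)=\omega(\alpha[J],\Lambda),\qquad2\|\varphi(t)\|_2^2-2\|\varphi(0)\|_2^2=\omega(\varphi\otimes\varphi,\Lambda).
\end{equation}
By \eqref{alpha} and duality, $\|\sB\|_{\cL^2}\lesssim\eta$. Since $\omega(\Lambda,\Lambda)=0$, we also have
\begin{equation}\label{balance}
 \tr(g(0)\sB)+2\|\varphi(t)\|_2^2-2\|\varphi(0)\|_2^2=-\omega(\alpha_*,\Lambda)=O(\eta^2).
\end{equation}

The second quantity below is a renormalized particle number. Related ideas are the relative free energy of \cite{LS} and the perturbation determinants of \cite{KVZ}.

\begin{prop}[Conservation Laws]\label{conserve}
Let $\Psi_0$ be a state. If $\Tr\Gamma_0$ is finite, then $\Tr\Gamma$ is conserved. If $\nu>0$, then
\[
 \mathcal F=2\|\varphi\|_2^2+\tr\Big(g-\frac\nu2\log\Big(1+\frac{2g}\nu\Big)\Big)
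\]
is finite and conserved, and $\cM(\Psi(t))\lesssim\nu^{-2}\cM(\Psi_0)^3$.
\end{prop}

\begin{proof}
On any subinterval, $\eta^{3/2}$ is bounded by a constant times the integral of the fixed integrable function $\int\|\Lambda^z(t)\|_2^{3/2}|w|(dz)$.
Summing over fine partitions, we see that a quantity is constant if its increments on short intervals are $O(\eta^2)$.

Since $S$ is symplectic, its polar decomposition is $S=Oe^Y$, with $O$ complex-linear and unitary, and $Y$ symmetric and antilinear.
Here $e^{2Y}=1+\sB$, so $\|Y\|_{\cL^2}\lesssim\eta$. By \eqref{conjugation},
\[
 O^Tg(t)O=g(0)+\nu Y+Yg(0)+g(0)Y+O_{\cL^1}(\eta^2).
\]
Take complex-linear parts. We find that $\gamma(t)$ is of trace class if $\gamma(0)$ is, and that
$2\Tr\gamma(t)=2\Tr\gamma(0)+\tr(g(0)\sB)+O(\eta^2)$. Now \eqref{balance} proves the first assertion.

Let $\nu>0$ and $M=\cM(\Psi_0)$, so that $G(0)\le M$. Taking $f'=\frac{i\nu}{2M}f$ in \eqref{uncertainty} gives $G(0)\ge\nu^2/4M$.
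Since $x-\log(1+x)\le x^2/(1+x)$, we get $\mathcal F(0)\le5M^3/\nu^2$.

Next, $\mathcal F=2\|\varphi\|_2^2-\frac\nu2\log\det_2(2G/\nu)$, and $G(t)$ is similar to $G(0)(1+\sB)$. The regularized determinant satisfies
\[
 {\det}_2\big((1+A)(1+B)\big)={\det}_2(1+A)\,{\det}_2(1+B)\,e^{-\tr AB}
\]
for $A,B\in\cL^2$; see \cite[Chapter 9]{Simon}. So $\mathcal F(t)-\mathcal F(0)$ equals the left side of \eqref{balance} minus $\frac\nu2\log\det_2(1+\sB)$. This is $O(\eta^2)$, and $\mathcal F$ is conserved.
Finally, $x-\log(1+x)\gtrsim\min(x^2,|x|)$ for $x>-1$, which gives $\cM\lesssim\mathcal F+\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(b)]
For a state, $\|\alpha\|_2^2\le(\nu+\|\gamma\|_{\cL^\infty})\Tr\gamma$ and $\|\Pi\Gamma^z\|_\infty\lesssim\|\Gamma^z\|_1\le\Tr\Gamma$.
So the conserved trace controls both $\|\Psi\|_{\cX^0}$ and $\sL$, and Lemma \ref{continue} applies. The Lipschitz bound follows by iterating Theorem \ref{local}.
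\end{proof}

\subsection{Almost Conservation Laws}\label{sec-74}

The bound in Proposition \ref{conserve} degenerates as $N\to\infty$. The following estimate allows us to replace it by a uniform one.

\begin{prop}[Trace Class Estimate]\label{key}
In the setting of Proposition \ref{small}, let $u=\varphi$ or $u=Sf$. For every symmetric $J\in\cL^2$ and every $t\le1$,
\[
 |\omega(\alpha[J],u\otimes u)|\lesssim\|J\|_{\cL^\infty}\|u(0)\|_2^2 .
\]
\end{prop}

\begin{proof}
Normalize $\|J\|_{\cL^\infty}=1$ and put $A=\alpha[J]$. Both $A$ and $\gamma[J]$ have operator norm $O(1)$, so $|\langle A,f\otimes f'\rangle|\lesssim\|f\|_2\|f'\|_2$. Let
\begin{align*}
 F_u&=(i\bd_t+\Delta-P)u,\\
 F_A&=(i\bd_t-H_0-P_x-P_y)A=\cV(b)A+A\overline{\cV(b)}+K\overline{\gamma[J]}+\gamma[J]K .
\end{align*}
The function $u$ solves a linear equation whose coefficients, apart from $P$, are small in $L^2_{t,x}$. Hence $\|u\|_\St+\|F_u\|_{L^1L^2}\lesssim\|u(0)\|_2$.
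Moving $\cV(b)$ and $K$ onto the test functions, we also get
\[
 |\langle F_A(t),f\otimes f'\rangle|\le d(t)\,\|f\|_{L^2\cap L^\infty}\|f'\|_{L^2\cap L^\infty},\qquad\|d\|_{L^2_t}\lesssim1 .
\]

Write $A'=u\otimes u$. Differentiating $\langle A,\mathsf M_zA'\rangle$ in time and using Lemma \ref{normal}, we obtain
\begin{align*}
 \int_0^t\langle A^z,A'^z\rangle={}&\int_0^t\langle A,\mathsf E_zA'\rangle+\langle A,\mathsf M_zA'\rangle\Big|_0^t-i\int_0^t\langle A,[P_x+P_y,\mathsf M_z]A'\rangle\\
 &-i\int_0^t\langle F_A,\mathsf M_zA'\rangle+i\int_0^t\langle A,\mathsf M_z(F_u\otimes u+u\otimes F_u)\rangle .
\end{align*}
To justify this, note that $A$ and $A'$ solve the free equation with forcing in $L^1L^2$. The identity holds for Schwartz data and forcing,
and it passes to the limit by Proposition \ref{inhom}.

Now $\mathbb FA'=A'$ and $\mathbb WA'=Wu\otimes W^*u$, and $W$ preserves the $L^2$ and $L^\infty$ norms. The bounds above, together with Lemma \ref{P}(b) for the commutator, give
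\begin{equation}\label{key-z}
 \Big|\int_0^t\langle A^z,A'^z\rangle\,dt'\Big|\lesssim\langle z\rangle\|u(0)\|_2^2 .
\end{equation}
Take $\chi\in C_c^\infty$ with $\int\chi=1$. By \eqref{V}, the function
\[
 z(w-w*\chi)=zw-(zw)*\chi-w*(z\chi)
\]
is bounded in $L^1$. So \eqref{key-z} controls the contribution of $w-w*\chi$ to $\omega$. The contribution of $w*\chi$ is controlled directly, because
$(w*\chi)(r)=\frac1{2\pi}\int\hat w\hat\chi(\zeta)\,\mathbb W(\zeta,0)\,d\zeta$ and $\|\hat w\hat\chi\|_1\lesssim1$.
\end{proof}

We now split $g$ into a part of finite trace and a part of small operator norm. This is a spectral analogue of Bourgain's high-low method \cite{B98}.
For $p\in\{2,4\}$ and $\lambda>0$, define
\[
 \mathcal E_{p,\lambda}=\lambda+2\|\varphi\|_2^2+\inf\Big\{\tr g_1+\tfrac1p\lambda^{1-p}\|g_2\|_{\cL^p}^p:\ g=g_1+g_2,\ g_1\ge0\Big\},
\]
where $g_1$ and $g_2$ are symmetric. The infimum is attained at $g_1=(g-\lambda)_+$. Indeed, passing to the diagonal parts in an eigenbasis of $g$ does not increase the expression,
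and one can then minimize entry by entry. For a state we have $g\ge-\frac\nu2$, so the minimizer satisfies
\begin{equation}\label{g2}
 \|g_2\|_{\cL^\infty}\le\lambda\qquad\text{if }\lambda\ge\nu .
\end{equation}

\begin{prop}\label{step}
Assume \eqref{V}. Let $\Psi_0\in\cX^{0+}$ be a state with $\cM(\Psi_0)\le M'$, and let $\lambda>0$ satisfy $\nu\le\lambda\le M'$. Then, for $p\in\{2,4\}$ and $0\le t\le(\epsilon_0/M')^2$,
\[
 \cM(\Psi(t))\lesssim M',\qquad\mathcal E_{p,\lambda}(t)\le\Big(1+\frac{C\lambda}{M'}\Big)\mathcal E_{p,\lambda}(0).
\]
\end{prop}

\begin{proof}
By scaling we may assume $M'=\epsilon_0$, so that $\lambda\le1$. The first bound is then Proposition \ref{small}.
Let $g(0)=g_1+g_2$ be the minimizing decomposition, and put
\[
 m_1=2\|\varphi(0)\|_2^2+\tr g_1,\qquad\Lambda_1=\varphi\otimes\varphi+\alpha[g_1],\qquad\Lambda_2=\alpha[g_2],\qquad\Lambda_3=\alpha_* .
\]
Then $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$. Through \eqref{B}, this induces a splitting $\sB=\sB_1+\sB_2+\sB_3$ into symmetric operators. We claim that
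\begin{equation}\label{Bj}
 \|\sB_1\|_{\cL^1}\lesssim m_1,\qquad\|\sB_2\|_{\cL^{p_1}}\lesssim\|g_2\|_{\cL^{p_1}}\quad(2\le p_1\le\infty),\qquad\|\sB_3\|_{\cL^2}\lesssim\nu\le\lambda .
\end{equation}
The first bound follows from Proposition \ref{key}, by duality and the spectral decomposition of $g_1$. The third follows from \eqref{alpha}.
Since $\omega$ is antisymmetric, Proposition \ref{key} shows that the linear map $g_2\mapsto\sB_2$, with $S$ fixed, is bounded in both the $\cL^1$ and the $\cL^\infty$ norms.
The sum of the $n$ largest singular values of a symmetric $J$ is the minimum of $\|J'\|_{\cL^1}+n\|J''\|_{\cL^\infty}$ over symmetric decompositions $J=J'+J''$. So the map is bounded for these sums, and by majorization in every $\cL^{p_1}$.

By \eqref{conjugation}, $g(t)=g_1'+g_2'$, where
\[
 g_1'=Sg_1S^T\ge0,\qquad g_2'=S(g_2+\tfrac\nu2)S^T-\tfrac\nu2 .
\]
We use this decomposition as a competitor at time $t$. By \eqref{B} and $\omega(\Lambda_1,\Lambda_1)=0$,
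\begin{equation}\label{m1}
 2\|\varphi(t)\|_2^2+\tr g_1'-m_1=\omega(\Lambda_1,\Lambda_2)+\omega(\Lambda_1,\Lambda_3)=O(\lambda m_1).
\end{equation}
Here we used Proposition \ref{key} and \eqref{g2} for the first term, and \eqref{alpha} for the second.

Put $E_j=(g_2+\frac\nu2)\sB_j$ and $Q=g_2+E_2+E_3$. Then $S^{-1}g_2'S=Q+E_1$. Since $p$ is even, $\|g_2'\|_{\cL^p}^p=\tr(Q+E_1)^p$.
By \eqref{g2}, \eqref{Bj} and $\|\sB\|_{\cL^\infty}\lesssim1$, both $Q$ and $Q+E_1$ have operator norm $O(\lambda)$. Therefore
\[
 |\tr(Q+E_1)^p-\tr Q^p|\lesssim\lambda^{p-1}\|E_1\|_{\cL^1}\lesssim\lambda^pm_1 .
\]
By \eqref{Bj} and convexity,
\[
 |\tr Q^p|\le\big((1+C\lambda)\|g_2\|_{\cL^p}+C\lambda^2\big)^p\le(1+C'\lambda)\|g_2\|_{\cL^p}^p+C'\lambda^{p+1}.
\]
Multiply the last two estimates by $\frac1p\lambda^{1-p}$ and add \eqref{m1}. The result is $\mathcal E_{p,\lambda}(t)\le(1+C\lambda)\mathcal E_{p,\lambda}(0)$.
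\end{proof}

\subsection{Global Well-Posedness of the TDHFB Equations}

\begin{proof}[Proof of Theorem \ref{global}(a)]
We may assume $M=\cM(\Psi_0)>0$. Consider the levels $\lambda_j=2^{-j}M$, for those $j\ge0$ with $\lambda_j\ge\nu$. Put
\[
 a_j=M^{-2}\lambda_j\big(\mathcal E_{4,\lambda_j}(0)+M\big).
\]
An eigenvalue $x$ of $g(0)$ contributes at most $\min(x^4\lambda_j^{-2},\lambda_j|x|)$ to $\lambda_j\mathcal E_{4,\lambda_j}(0)$. The sum of these contributions over $j$ is $O(x^2)$. Hence
\begin{equation}\label{summable}
 \sum_ja_j\lesssim1 .
\end{equation}
This summability is the reason for using $p=4$. Taking $g_1=0$ shows that $\lambda_j\mathcal E_{2,\lambda_j}(0)\lesssim M^2$. The two functionals have the same minimizer, so at all times
\begin{equation}\label{coercive}
 \cM\le\mathcal E_{4,\lambda_j}+(2\lambda_j\mathcal E_{2,\lambda_j})^{1/2}.
\end{equation}

Starting from $t_0=\sigma_0=0$, define
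\[
 M_l=\max\{M,\cM(\Psi(t_l))\},\qquad t_{l+1}=t_l+(\epsilon_0/M_l)^2,\qquad\sigma_{l+1}=\sigma_l+M/M_l .
\]
Proposition \ref{step} gives $\mathcal E_{p,\lambda_j}(t_l)\le\exp(C2^{-j}\sigma_l)\,\mathcal E_{p,\lambda_j}(0)$. By \eqref{coercive},
\begin{equation}\label{level}
 M_l\lesssim M2^ja_j\qquad\text{whenever }\sigma_l<2^j .
\end{equation}

Suppose that $n\ge2$, $\lambda_n\ge\nu$ and $\sigma_L\ge2^n$. Each step increases $\sigma$ by at most one. So for $2\le j\le n$, the steps that start in $[2^{j-1},2^j)$ increase $\sigma$ by at least $2^{j-2}$ in total.
Since $t_{l+1}-t_l=\epsilon_0^2(\sigma_{l+1}-\sigma_l)/(MM_l)$, estimate \eqref{level} shows that these steps take time $\gtrsim M^{-2}a_j^{-1}$. By Cauchy-Schwarz and \eqref{summable},
\[
 t_L\gtrsim M^{-2}\sum_{j=2}^na_j^{-1}\gtrsim M^{-2}(n-1)^2 .
\]

Given $t>0$, take $n=2+\lfloor CM\sqrt t\rfloor$ with $C$ large. If $\lambda_n\ge\nu$, then every $l$ with $t_l\le t$ has $\sigma_l<2^n$, and hence $M_l\lesssim M2^n$.
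Finitely many steps then reach time $t$, and $\cM(\Psi(t))\lesssim M2^n$. If instead $\lambda_n<\nu$, then $NM<2^n$. In that case Proposition \ref{conserve} gives
$\cM\lesssim M(NM)^2\le M4^n$ throughout the interval of existence, so again the solution reaches time $t$. This proves global existence and, with Proposition \ref{conserve}, the bound \eqref{growth}.

For a bounded set of states, \eqref{growth} allows us to cover $[0,T]$ by a fixed number of equal steps to which Proposition \ref{small} applies after scaling.
Using \eqref{L-bound} and Lemma \ref{continue} on each step, we get a uniform bound in $Y^{\min(s,1)}([0,T])$. This bounds $\sL([0,T])$, and Lemma \ref{continue} gives the bound in $Y^s$.
The Lipschitz bound follows by iterating Theorem \ref{local}.
\end{proof}

\subsection{The Endpoint $s=0$}\label{sec-76}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Compressing $\varphi$, $\gamma$ and $\alpha$ to finitely many Hermite functions preserves \eqref{state}. So the states in $\cX^{0+}$ are dense for each $N$.
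It therefore suffices to show that $\widetilde\Psi_n$ converges whenever $(N_n,\Psi_{0,n})$ converges and $\Psi_{0,n}\in\cX^{0+}$.
Either $N_n$ is eventually constant or $N_n\to\infty$. By \eqref{growth}, scaling and iteration, we may work on $[0,1]$ with $\cM(\Psi_{0,n})\le\epsilon_0$. The scaling replaces $e$ by a fixed normalized dilate.

Let $P_n$ be the operator of \S\ref{sec-72}, and let $\mu_n=\langle e,P_ne\rangle$. Define $U_n$ and $\Phi_n$ as before, with $P_n-\mu_n$ in place of $P_n$.
This changes the propagator only by a phase, so the $\Phi_n$ are $\frac12$-contractions on a common ball. The fixed point $\Xi_n$ is the solution
renormalized by the phase $\int_0^t\mu_n$. We show in three steps that $\Phi_n(\Xi)$ converges for each fixed $\Xi$.

\emph{Step 1: the low-frequency field.} The operators $P_n-\mu_n$ converge in $L^2_t(\Sigma\to L^2)$, and $[P_n,B]$ converges in $\cN$ for each $B\in C_tL^2$.
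Indeed, by Lemma \ref{P}(c) and \eqref{commutator}, these expressions are uniformly bounded linear functions of $\Gamma_{0,n}\in L^2$, and the second is also a uniformly bounded linear function of $B$.
So it is enough to consider fixed Schwartz $\Gamma_0$ and $B$. In that case the claim holds because $w_n$ is either constant or concentrates at $0$ with fixed integral.

\emph{Step 2: the propagators.} They are uniformly bounded on $\Sigma$. By Step 1 and Duhamel's formula, for $f\in\Sigma$ the sequence $U_n(t,t')f$ converges in $L^2$, uniformly in $t$ and $t'$.
By interpolation with $H^1$, it also converges in $L^\infty$. So the three evolutions of Proposition \ref{hom} converge, in the norms of that proposition, on $\Sigma$ and on its tensor products.
By density they converge on $L^2$. By dominated convergence, the same is true of Duhamel integrals with forcing in $L^1L^2$.
The contribution of the forcing $\nu_n\kappa(\Lambda)$ tends to zero if $N_n\to\infty$. If $N_n$ is constant, it converges by the last assertion of Proposition \ref{inhom}.

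\emph{Step 3: the nonlinear terms.} The kernels $\Gamma_{\fr,n}$ converge in $\St$. The coefficients $b_n^z$ are continuous in $z\in[-1,1]$ and converge there uniformly, with values in $L^2_{t,X}$.
By \eqref{product}, the nonlinear terms converge in $L^1L^2$, and those of the $\Gamma$ equation also in $\cN$. When $N_n\to\infty$, we use in addition the continuity of the coefficients and of translations at $z=0$,
and the fact that the region $|z|>1$ contributes $O(\|w_n\|_{L^2(|z|>1)})=o(1)$.

Steps 2 and 3 show that $(\varphi_n',\Gamma_n',\Lambda_n')$ converges in $\St\times\St\times Z$. Steps 1 and 3 and Proposition \ref{average} then show that $\Gamma_n'-\Gamma_{\fr,n}$ converges in $Z$.
So $\Phi_n$ converges pointwise to a $\frac12$-contraction. If $\Xi$ is its fixed point, then
\[
 \|\Xi_n-\Xi\|\le2\|\Phi_n(\Xi)-\Xi\|\to0 .
\]
Finally, the remaining phase $\theta_n-\int_0^t\mu_n=\int_0^t\langle e,\cV(b_n)e\rangle$ converges uniformly, as in Step 3. Hence $\widetilde\Psi_n$ converges.
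The bound \eqref{growth} does not see the phase, so it passes to the limit.
\end{proof}

\section{Sharpness}\label{sec-8}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Rescale so that $\cM(\Psi_0)<\epsilon_0$. For $L\ge1$, the kernel
\[
 A_L(x,y)=e^{-X^2/L^2-L^2r^2}=e^{-x^2/2L^2}\,e^{-(L^2-\frac1{4L^2})(x-y)^2}\,e^{-y^2/2L^2}
\]
defines a nonnegative operator, and $\langle A_L,A_{L'}\rangle=\pi(L/L'+L'/L)^{-1}$. Hence
$\gamma_n=\frac1n\sum_{j=n+1}^{2n}A_{2^j}$ is $O(n^{-1/2})$ in $L^2$. The triples $\Psi_0+(0,\gamma_n,0)$ are thus Schwartz states converging to $\Psi_0$ in $\cX^0$.

The operator $\bd_X\bd_r$ is invariant under $(X,r)\mapsto(X/L,Lr)$. So the free evolution of $A_L$ is $E(t,X/L,Lr)$, where $E$ is the free evolution of $A_1$.
By \eqref{transport}, $E(t,0,0)=(1+16t^2)^{-1/2}$. As $L\to\infty$, the diagonal converges boundedly to this constant, and every other shifted diagonal converges boundedly to zero.
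Let $\mu$ correspond to $\Psi_0$ in the notation of \S\ref{sec-76}. Then
\[
 \mu_n(t)-\mu(t)\to(1+16t^2)^{-1/2}\int v
\]
boundedly. The argument of \S\ref{sec-76} gives $e^{i\int_0^t\mu_n}\varphi_n(t)\to e^{i\int_0^t\mu}\varphi(t)$. Therefore
\[
 \varphi_n(t)\to\exp\Big(-i\Big(\int v\Big)\int_0^t(1+16t'^2)^{-1/2}dt'\Big)\varphi(t),
\]
and this limit differs from $\varphi(t)$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Put $s_*=\frac32+\frac1\beta$. We may assume $s\le s_*+1$. Suppose that $\Lambda$ is bounded in $L^\infty([0,T];H^s)$ uniformly in $N$.
By Theorem \ref{global}, the solutions are bounded in $Y^{s_*}$, so $\mathbf F$ is bounded in $L^1H^{s-2}$.
Let $A=\int_0^\tau\Lambda\,dt$. Integrating the $\Lambda$ equation over $[0,\tau]$ gives
\begin{equation}\label{upper}
 \|v_N(r)A\|_{H^{s-2}}\lesssim N .
\end{equation}
The equation and \eqref{tame} also give $\|\Lambda(t)-\Lambda(0)\|_{H^{-1}}\lesssim t^{1/4}$. By interpolation with $H^{s_*}$, we have $\Lambda(t)\to\Lambda(0)$ in $H^1$ as $t\to0$, uniformly in $N$.
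We can thus fix $\tau>0$ such that $|\langle\varphi_0^2,A^0\rangle|\gtrsim1$ for all $N$.

Choose $\psi$ with $\hat\psi\in C_c^\infty(\rr\setminus\{0\})$ and $\int v\psi\ne0$, and let $L=N^\beta$. The function $\psi(Lr)\overline{\varphi_0^2}(X)$ has $H^{2-s}$ norm $O(L^{3/2-s})$.
Its pairing with $v_NA$ is
\[
 \int v(z)\psi(z)\langle\varphi_0^2,A^{z/L}\rangle\,dz=\langle\varphi_0^2,A^0\rangle\int v\psi+o(1),
\]
because $A$ is bounded in $H^1$. Together with \eqref{upper}, this gives $1\lesssim N^{1-\beta(s-3/2)}$ for large $N$. This is false for $s>s_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
We may take $s\ge2$ to be an integer and, by \eqref{scaling}, assume that $w=1$ near $0$. Choose $f\in C_c^\infty$ with $\|f\|_2=1$ such that $w(x-y)=1$ for $x,y\in\operatorname{supp}f$.
Let $f_t=e^{it\Delta}f$, and consider
\[
 \Psi_{\rm app}=\big(a(t)f_t,\ c\,|f_t\rangle\langle f_t|,\ b(t)f_t\otimes f_t\big),\qquad c\in\rr .
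\]
If $w$ were identically one, this would solve \eqref{HFB} exactly when
\[
 i\dot a=2ca+b\bar a-2|a|^2a,\qquad i\dot b=(6c+\nu)b-4|a|^2a^2 .
\]
For $t<0$, this system has the solution
\[
 c=-\tfrac\nu2,\qquad a=e^{i\nu t}(-2t)^{-(1+i)/2},\qquad b=(1+i)a^2 .
\]
By Taylor's formula, for every $n$ the function $f_t$ differs from a smooth function supported in $\operatorname{supp}f$ by $O(|t|^n)$ in the Schwartz topology.
Hence $\Psi_{\rm app}$ solves \eqref{HFB} with the true $w$ up to an error that is $O(|t|^n)$ in $\cX^s$ for every $n$.

Since $w$ is a Schwartz function, all the interaction terms of \eqref{HFB} are bounded multilinear maps on $H^s$. We solve for the remainder $\Psi-\Psi_{\rm app}=(\varphi_1,\Gamma_1,\Lambda_1)$
by Duhamel's formula for the free flows, integrating from $t=0$. We work in the unit ball of the norm
\[
 \sup_{-t_0\le t<0}|t|^{-n}\big(|t|^{1/2}\|\varphi_1\|_{H^s}+|t|\,\|\Gamma_1\|_{H^s}+|t|\,\|\Lambda_1\|_{H^s}\big).
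\]
On this ball $\varphi=O(|t|^{-1/2})$ and $\Gamma,\Lambda=O(|t|^{-1})$. So the interaction terms have Lipschitz constant $C/|t|$ in the weighted norm in parentheses, with $C$ independent of $n$.
After integration in time, the Duhamel map has Lipschitz constant $O(1/n)$. It is therefore a contraction of the ball when $n$ is large and $t_0$ is small.

The resulting solution on $[-t_0,0)$ satisfies $\|\varphi(t)\|_2\sim|t|^{-1/2}$. By Theorem \ref{global}, $\Psi(-t_0)$ is not a state.
\end{proof}

\end{document}
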